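# THE STRUCTURE AND CENTRES OF RELATIVE PRESENTATIONS OVER ARBITRARY GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\hat G$ be obtained from a nontrivial group $G$ by adding $n$ generators and $m$ relators. Klyachko described the structure and the centre of $\hat G$ when $m=1$, $G$ is torsion-free, and the relator with its coefficients erased is not a proper power. We allow arbitrary groups and arbitrary relators. If $n>m$, then $\hat G$ is always a non-ascending HNN-extension over a weakly malnormal subgroup and has no nontrivial finite normal subgroups. Hence it is acylindrically hyperbolic and centreless. If $n=m$, $G$ is noncyclic, and its image is an infinite proper subgroup of $\hat G$, then the centre is cyclic and lies in this image. If the centre is nontrivial, then $\hat G$ splits as a finite graph of groups in which, apart from the image of $G$, either all groups are infinite cyclic or all are finite.

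## 0. Introduction

A *relative presentation* over a group $G$ defines the group
$$\hat G=\langle G,x_1,\dots,x_n\mid w_1,\dots,w_m\rangle=\bigl(G*F(x_1,\dots,x_n)\bigr)/\langle\!\langle w_1,\dots,w_m\rangle\!\rangle .$$
Klyachko [Kl09] studied the case of one relator $w$ under two assumptions:

(a) $G$ is torsion-free;

(b) the image of $w$ in $F(x_1,\dots,x_n)$ is not a proper power (in particular, it is not $1$).

He built $\hat G$ from one-variable groups by means of amalgamated and semidirect products. He deduced that the centre of $\hat G$ is trivial if $n\ge2$ and $G\ne1$. For $n=1$, he proved that it is trivial unless $G$ is cyclic or $\hat G=G$. The other closest results known to us are these:

- for $m=1$, $n\geq2$ and a nontrivial torsion-free $G$, the group $\hat G$ is SQ-universal [Kl06];
- for $n=m=1$ and $G\ne1$, the centre is trivial if the relator is a proper power of a word with exponent sum one [Lur12];
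- centres of one-relator products of locally indicable groups are treated in [B81] and [Met01];
- finitely presented groups of deficiency at least two are acylindrically hyperbolic [Os15].

Our first theorem removes both (a) and (b) and allows several relators.

**Theorem 1.** *Let $G$ be any nontrivial group, let $n>m$, and let $w_1,\dots,w_m$ be any words. Then*

1) *$\hat G$ is an HNN-extension $\langle B,t\mid tCt^{-1}=C'\rangle$ in which $C\ne B\ne C'$ and $C\cap C^\gamma$ is finite for some $\gamma\in\hat G$;*

2) *$\hat G$ has no nontrivial finite normal subgroups.*

**Corollary 1.** *Under these assumptions, and so for one arbitrary relator and $n\ge2$, the group $\hat G$ is acylindrically hyperbolic and SQ-universal and has no nontrivial amenable normal subgroups. In particular, its centre is trivial.*

**Proof.** Every HNN-extension as in 1) is acylindrically hyperbolic ([MO15]; see also [Os15, Theorem 2.3]). An acylindrically hyperbolic group is SQ-universal [DGO17, Theorem 2.33], and its amenable normal subgroups are finite [Os16]. Now apply 2). ∎

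Neither hypothesis can be dropped: consider $\langle x,y\mid[x,y]\rangle$ and $\langle G,t\mid t\rangle$. The decomposition of [Kl09] cannot survive unchanged in the presence of torsion, since $F(x_1,\dots,x_n)$ need not embed in $\hat G$ (take $w=gx_1$ with $g\neq1$ of finite order). Theorem 1 gives a substitute: $\hat G$ is the semidirect product of $\langle t\rangle$ and an iterated amalgamated product of conjugates of $B$. Its factors are less explicit than those of [Kl09].

Now let $n=m=1$ and write $\tilde G=\langle G,t\mid w\rangle$. Here (b) says that the exponent sum $\sigma$ of $t$ in $w$ is $\pm1$.

**Theorem 2.** *Let $G$ be any infinite noncyclic group, and let $\sigma\ne0$. If the centre $Z$ of $\tilde G$ is nontrivial, then one of the following holds:*

1) *the natural map $G\to\tilde G$ is an isomorphism;*

2) *there is an isomorphism, identical on $G$,*
$$\tilde G\simeq\bigl\langle G,y_1,\dots,y_r\bigm| g=y_1^{q_1},\ y_1^{p_2}=y_2^{q_2},\ \dots,\ y_{r-1}^{p_r}=y_r^{q_r}\bigr\rangle,\tag{1}$$
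*where $r\ge1$, $|p_i|\geq 2$, $q_i\ge2$, $q_1\cdots q_r=|\sigma|$, $g\in G$, and $Z$ is an infinite subgroup of $\langle g\rangle$;*

3) *$Z$ is a finite cyclic subgroup of $G$, and $\tilde G$ is the fundamental group of a finite graph of groups with one vertex group $G$ and all other vertex and edge groups finite.*

All three cases occur (Section 6). If $\sigma=\pm1$ and $Z(G)$ is torsion-free, only case 1) remains. For torsion-free $G$, case 1) means that $w$ is conjugate to a word $gt^{\pm1}$ [CR01], so we recover Theorem 1 of [Kl09].

Theorem 2 comes from a structure theorem, Theorem 3 in Section 5, which covers any $n=m$, any exponent sums, and several free factors. For one-relator products it gives the following statement. Theorem 2 of [Kl09] treats the "generalised unimodular" words.

**Corollary 2.** *Suppose that noncyclic torsion-free groups $G_1$ and $G_2$ embed naturally in $\Gamma=(G_1*G_2)/\langle\!\langle w\rangle\!\rangle$, where $w$ is any word. If $Z(\Gamma)\neq1$, then $Z(\Gamma)$ is infinite cyclic and*
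$$\Gamma\simeq\bigl\langle G_1,G_2,y_1,\dots,y_r\bigm| g_1=y_1^{q_1},\ y_1^{p_2}=y_2^{q_2},\ \dots,\ y_r^{p_{r+1}}=g_2\bigr\rangle,$$
*where $r\ge0$, all exponents are nonzero, and $g_i\in G_i$ has a nontrivial power in $Z(G_i)$. For $r=0$, the only relation is $g_1=g_2$.*

We use the recent solution of Howie's conjecture, which is at present a preprint.

**Theorem A** ([OAI26, Theorem 1.1]). *Let $H$ be any group and $F$ a free group of finite rank. If the exponent-sum vectors of $v_1,\dots,v_r\in H*F$ are linearly independent over $\mathbb Q$, then $H\to(H*F)/\langle\!\langle v_1,\dots,v_r\rangle\!\rangle$ is injective.*

In Theorem 1, it is needed only when $n=m+1$ and $G$ has trivial image. In Theorems 2 and 3, it serves only to show that the factors embed. Some such input is unavoidable. As observed in [Kl09], the triviality of the centre of $\tilde G*\langle x\rangle$ implies $\tilde G\ne1$, which is the Kervaire conjecture.

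Our proofs use no diagrams. The passage from a central element to asphericity through $\ell^2$-dimension adapts an idea of Hillman [Hi97]. The proof of Theorem 1(1) follows the strategy of Osin [Os15] and uses a cocycle argument of Peterson and Thom [PT11]. Theorem 3 is a relative analogue of results of Bieri [Bi76] and Kropholler [Kr90] on groups of cohomological dimension two, and of Pietrowski [Pi74] on one-relator groups.

We do not treat the case in which $n=m$ and the image of $G$ is finite. For one relator over a torsion-free group, the missing statement is equivalent to Levin's conjecture (Section 6). Also, Theorems 2 and 3 describe the groups with nontrivial centre, and not the words that define them.

**Notation.** We write $x^y=y^{-1}xy$. The normal closure of $X$ is $\langle\!\langle X\rangle\!\rangle$, and the centre of $G$ is $Z(G)$. Actions and modules are on the left, and $\Gamma_\omega$ is the stabiliser of $\omega$. Groups act on trees without inversions. We put $1/|E|=0$ for an infinite group $E$.

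## 1. The module of a relative presentation

The lemmata of this section are variants of known facts. Throughout the paper,
$$P=G_1*\dots*G_k*F(x_1,\dots,x_n),\qquad N=\langle\!\langle w_1,\dots,w_m\rangle\!\rangle,\qquad \Gamma=P/N,$$
where $k\ge1$, and $\bar G_i$ is the image of $G_i$ in $\Gamma$. For $k=1$, we omit the subscript, so that $\Gamma=\hat G$. Put
$$s=n+k-1,\qquad R=\mathbb Z\Gamma,\qquad \Omega=\coprod_i\Gamma/\bar G_i,\qquad I=\ker(\mathbb Z\Omega\to\mathbb Z),$$
where the last map is the sum of coefficients.

The group $P$ acts on a Bass–Serre tree $Y$ with vertex set $\coprod P/G_i$ and $s$ free orbits of edges. The quotient $X=N\backslash Y$ is a connected $\Gamma$-graph with vertex set $\Omega$ and $s$ free orbits of edges. By Bass–Serre theory,
$$N=H*\pi_1(X),$$
where $H$ is a free product of conjugates of the groups $N\cap G_i$, one for each vertex of $X$.

For $r\in N$, let $[r]\in H_1(X)$ be the image of a path in $Y$ from a vertex $v$ to $rv$. The map $r\mapsto[r]$ kills $H$ and abelianises $\pi_1(X)$. For $u\in P$ with image $\bar u\in\Gamma$, we have $[uru^{-1}]=\bar u[r]$. Hence the $[w_j]$ generate the $R$-module $H_1(X)\subseteq C_1(X)=R^s$.

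Let $\partial\colon R^m\to R^s$ send the $j$th basis vector to $[w_j]$, and let $\pi=\ker\partial$. We obtain an exact sequence
$$0\to\pi\to R^m\xrightarrow{\ \partial\ }R^s\to I\to0.\tag{2}$$

The first lemma is the covering argument of Howie [How81].

**Lemma 1.** *If $\pi=0$, then every map $G_i\to\Gamma$ is injective.*

**Proof.** The group $N$ is the normal closure in itself of the elements $uw_ju^{-1}$, where $u$ runs over a transversal of $N$ in $P$. Regard these elements as words over $H$ in a basis of the free group $\pi_1(X)$. Their exponent-sum vectors are the elements $\bar u[w_j]\in H_1(X)$, which are linearly independent because $\pi=0$.

Any $h\in H$ is a consequence of finitely many of these words, and the derivation involves finitely many variables. So $h=1$ by Theorem A. Thus $H=1$, and $N\cap G_i=1$ for all $i$. ∎

Part 2) of the next lemma is a form of a theorem of Serre (see [Hu79]).

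**Lemma 2.** 1) *An element of prime order that acts trivially on $\pi$ fixes a point of $\Omega$.*

2) *If $\pi=0$, then each nontrivial finite subgroup of $\Gamma$ fixes exactly one point of $\Omega$.*

**Proof.** Let $g$ have prime order $p$, and let $\hat H^*$ denote the Tate cohomology of $\langle g\rangle$. By (2), $\hat H^i(I)\simeq\hat H^{i+2}(\pi)$. In the exact sequence
$$\hat H^0(I)\to\hat H^0(\mathbb Z\Omega)\to\hat H^0(\mathbb Z)=\mathbb F_p\to\hat H^1(I),$$
the second term is an $\mathbb F_p$-space whose basis is the set of fixed points of $g$.

If $g$ acts trivially on the torsion-free group $\pi$, then $\hat H^1(I)\simeq\hat H^3(\pi)\simeq\mathrm{Hom}(\langle g\rangle,\pi)=0$. This proves 1).

If $\pi=0$, both outer terms vanish, so $g$ has exactly one fixed point. The same then holds for every nontrivial element of finite order, since it commutes with its powers of prime order. Thus, for a finite subgroup $\Phi\ne1$, the nonempty sets $\Phi_\omega\setminus\{1\}$ partition $\Phi\setminus\{1\}$. A $\Phi$-orbit with stabilisers of order $d\ge2$ accounts for $|\Phi|(1-1/d)\ge|\Phi|/2$ elements. So there is exactly one such orbit, and for it $d=|\Phi|$. ∎

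**Lemma 3.** *If $\pi=0$ and $\omega\ne\omega'$ are points of $\Omega$, then $S=\Gamma_\omega\cap\Gamma_{\omega'}$ is free.*

**Proof.** As a $\mathbb ZS$-module, $I$ has projective dimension at most one by (2). It is the direct sum of the trivial module $\mathbb Z(\omega-\omega')$ and the submodule of elements not involving $\omega$. So $S$ has cohomological dimension at most one. Such groups are free by the Stallings–Swan theorem [St68], [Sw69]. ∎

## 2. Von Neumann dimension

Let $\Delta$ be a group. Each closed subspace $U\subseteq(\ell^2\Delta)^r$ invariant under right translations has a dimension $\dim U\in[0,r]$ with the following properties [Lü02, Section 1.1]:

- $\dim\ell^2\Delta=1$, dimension is additive on orthogonal sums, and only the zero subspace has dimension zero;
- $\dim U=\dim\ker A+\dim\overline{AU}$ for each bounded operator $A$ on $U$ commuting with right translations;
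- the vectors of $\ell^2\Delta$ fixed by left translations by a subgroup $E$ form a subspace of dimension $1/|E|$.

In particular, an infinite subgroup fixes no nonzero vector.

Let $E\ne1$ be a normal subgroup of $\Gamma$, and let $V\subseteq\ell^2\Gamma$ be the orthogonal complement of the $E$-fixed vectors. This subspace is invariant on both sides, has positive dimension, and contains $a-1$ for each $a\in E$. Applying $\mathrm{Hom}_R(-,V)$ to (2) gives a bounded operator $\partial^*\colon V^s\to V^m$ commuting with right translations. Its kernel $U$ is identified with $\mathrm{Hom}_R(I,V)$.

**Lemma 4.** *We have $\dim U\ge(s-m)\dim V$. If equality holds, then $E$ acts trivially on $\pi$.*

**Proof.** The inequality follows from the second property above, and equality means that $\partial^*$ has dense image.

Let $(\xi_1,\dots,\xi_m)\in\pi$. The operator $(v_j)\mapsto\sum\xi_jv_j$ vanishes on the image of $\partial^*$. So, in the case of equality, it vanishes on $V^m$. Hence $\xi_j(a-1)=0$ for all $j$ and all $a\in E$. This says that the coefficients of $\xi_j$ are constant on each coset $\gamma E=E\gamma$. Therefore $a\xi_j=\xi_j$. ∎

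**Lemma 5.** *Suppose that all $\bar G_i$ are infinite, $m\le s$, and $z\ne1$ is central in $\Gamma$. Then $m=s$, and $z$ acts trivially on $\pi$. If $z$ has infinite order, then $\pi=0$.*

**Proof.** Take $E=\langle z\rangle$ and $\varphi\in\mathrm{Hom}_R(I,V)$. For $\omega\in\Omega$, the infinite group $\Gamma_\omega$ fixes $z\omega-\omega$, so $\varphi(z\omega-\omega)=0$. Hence
$$(z-1)\varphi(\omega-\omega')=\varphi(z\omega-\omega)-\varphi(z\omega'-\omega')=0$$
for all $\omega,\omega'\in\Omega$. Since $z$ fixes no nonzero vector of $V$, we get $\varphi=0$. Thus $U=0$, and Lemma 4 gives the first assertion. An element of infinite order fixes no nonzero element of $R^m$, which gives the second. ∎

## 3. Proof of Theorem 1

In this section, $k=1$ and $s=n>m$.

**Finite normal subgroups.** Suppose that $E\ne1$ is a finite normal subgroup, and let $V$ and $U$ be as in Section 2. The element $e=|E|^{-1}\sum_{a\in E}a$ is central in $\mathbb Q\Gamma$ and annihilates $V$.

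Given $\varphi\in\mathrm{Hom}_R(I,V)$, extend it $\mathbb Q$-linearly. The formula $\eta\mapsto\varphi(\eta-e\eta)$ then extends $\varphi$ to an $R$-homomorphism $\mathbb Z\Omega\to V$. Its value $v$ at the coset $\omega_0=\bar G$ lies in the subspace $V^{\bar G}$ of $\bar G$-fixed vectors.

The basis edges of $X$ join $\omega_0$ to the points $x_i\omega_0$. So $\varphi$ corresponds to the vector $((x_i-1)v)_i\in U$. Thus $U$ lies in the image of $V^{\bar G}$ under a bounded operator commuting with right translations, and Lemma 4 yields
$$\dim V\le(n-m)\dim V\le\dim U\le\dim V^{\bar G}\le\dim V.$$
All these inequalities are therefore equalities.

The last equality shows that $g(1-a)=1-a$ for all $g\in\bar G$ and $a\in E$. Taking $a\ne1$, we get $\bar G=1$, so $\Gamma$ acts freely on $\Omega$. The second equality shows that $E$ acts trivially on $\pi$. By Lemma 2(1), an element of $E$ of prime order fixes a point of $\Omega$. This contradiction proves assertion 2).

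**Remark.** We have not used that $G\ne1$. So no finitely presented group of positive deficiency has a nontrivial finite normal subgroup.

**The splitting.** Since $n>m$, there is an epimorphism $\chi\colon\Gamma\to\mathbb Z$ killing $\bar G$. Choose a basis $t,y_2,\dots,y_n$ of the free group with $\chi(t)=1$ and $\chi(y_j)=0$. Put
$$L_i=t^i\bigl(G*F(y_2,\dots,y_n)\bigr)t^{-i},\qquad w_{ij}=t^iw_jt^{-i}\qquad(i\in\mathbb Z).$$
The kernel $\tilde K$ of $P\to\mathbb Z$ is the free product of the groups $L_i$, and $N$ is the normal closure of the $w_{ij}$ in $\tilde K$. Let $K=\tilde K/N=\ker\chi$, and let $\bar L_i$ be the image of $L_i$ in $K$. After conjugating the relators by a power of $t$, we may assume that they all lie in $L_0*\dots*L_l$, where $l\ge1$.

A *cocycle* is a map $c$ to a module such that $c(ab)=c(a)+ac(b)$.

**Lemma 6.** *For some $q\geq1$, there is a nonzero cocycle $K\to\ell^2K$ that vanishes on $\bar L_i$ for all $i\notin\{1,\dots,q\}$.*

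**Proof.** All dimensions are taken over $K$. We define a cocycle $c\colon\tilde K\to\ell^2K$ by prescribing it on the free factors. For $i\notin\{1,\dots,q\}$, put $c=0$ on $L_i$. For $1\le i\le q$, choose the $n-1$ values $c(t^iy_jt^{-i})$ arbitrarily, and put
$$c(g)=gv_i-v_i\qquad(g\in t^iGt^{-i}),$$
where $v_i$ is any vector orthogonal to the vectors fixed by $t^i\bar Gt^{-i}$. The parameters form a space $D$ of dimension $q(n-1/|\bar G|)$, and each nonzero element of $D$ gives a nonzero cocycle.

The restriction of $c$ to $N$ is a homomorphism, and $c(ara^{-1})=ac(r)$ for $a\in\tilde K$ and $r\in N$. So $c$ descends to $K$ if all the values $c(w_{ij})$ vanish. They vanish automatically unless $1-l\le i\le q$. The remaining values define a bounded operator
$$A\colon D\to(\ell^2K)^{(q+l)m}$$
commuting with right translations. We must show that $\ker A\ne0$ for some $q$.

**Case 1: $\bar G\ne1$ or $n\ge m+2$.** Then $\dim\ker A\ge q(n-m-1/|\bar G|)-lm\ge q/2-lm$, which is positive for large $q$.

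**Case 2: $\bar G=1$ and $n=m+1$.** Now $\dim D=qm$. Since $G\ne1$, Lemma 1 provides a nonzero element $\xi=(\xi_1,\dots,\xi_m)\in\pi$. After multiplying it by a power of $t$, we can write
$$\xi_j=\sum_{i=1}^h\xi_{ij}t^i,\qquad \xi_{ij}\in\mathbb ZK.$$

Each of our cocycles vanishes on all conjugates of $G$. Its restriction to $N$ therefore factors through a $\mathbb ZK$-homomorphism $H_1(X)\to\ell^2K$. We have $t^i[w_j]=[w_{ij}]$, so the inclusion $t^b\xi\in\pi$ gives
$$\sum_{i=1}^h\sum_{j=1}^m(t^b\xi_{ij}t^{-b})\,c(w_{i+b,j})=0\qquad(b\in\mathbb Z).$$
This nontrivial linear condition defines a subspace of some codimension $\delta>0$ in $(\ell^2K)^{hm}$. The number $\delta$ does not depend on $b$, because conjugation by $t$ is an automorphism of $K$.

Take $q=rh$. The conditions with $b=0,h,\dots,(r-1)h$ involve disjoint sets of coordinates of the target of $A$. So the closure of the image of $A$ has dimension at most $(q+l)m-r\delta$. Hence $\dim\ker A\ge r\delta-lm$, which is positive for large $r$. ∎

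Consider the subgroups
$$B=\langle\bar L_0,\dots,\bar L_l\rangle,\qquad C=\langle\bar L_0,\dots,\bar L_{l-1}\rangle,\qquad C'=tCt^{-1}$$
of $\Gamma$. The HNN-extension $\Gamma^*=\langle B,t\mid tCt^{-1}=C'\rangle$ maps naturally to $\Gamma$. The natural epimorphism $P\to\Gamma^*$ kills the relators, since they are words in $L_0,\dots,L_l$ that are trivial in $B$. The induced map $\Gamma\to\Gamma^*$ is inverse to the first one. So $\Gamma=\Gamma^*$.

The cocycle $c$ of Lemma 6 vanishes on
$$K_-=\langle\bar L_i;\ i\le0\rangle\quad\text{and}\quad K_+=\langle\bar L_i;\ i>q\rangle.$$
If $B=C$, then each $\bar L_i$ lies in the subgroup generated by the preceding ones, so $K=K_-$. Similarly, $B=C'$ implies $K=K_+$. Both are impossible because $c\ne0$.

Finally, choose $\gamma\in K$ with $c(\gamma)\ne0$. If $a,a'\in K_-$ and $a\gamma=\gamma a'$, then
$$ac(\gamma)=c(a\gamma)=c(\gamma a')=c(\gamma).$$
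So $K_-\cap\gamma K_-\gamma^{-1}$ fixes a nonzero vector and is finite. Since $C$ is conjugate to a subgroup of $K_-$, assertion 1) follows. ∎

## 4. Trees from central elements

We need the almost stability theorem of Dicks and Dunwoody, in the following special case. Let $Q$ be a group and $A$ a nonempty set. The group $Q$ acts on the functions $f\colon Q\to A$ by $(qf)(x)=f(q^{-1}x)$. Two functions are *almost equal* if they differ at only finitely many points.

**Theorem B** ([DD89, Theorem III.8.5]). *Every $Q$-invariant almost equality class is the vertex set of a $Q$-tree with finite edge stabilisers.*

**Proposition 1.** *Suppose that $m=s$ and that a central element $z\in\Gamma$ of infinite or prime order acts trivially on both $\pi$ and $\Omega$. Then $\Gamma$ acts on a tree $T$ such that*

1) *there are finitely many orbits of vertices and edges, and $\Omega$ is a $\Gamma$-subset of the vertex set;*

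2) *the stabilisers of all edges and of all vertices outside $\Omega$ contain $\langle z\rangle$ as a subgroup of finite index;*

3) *if an edge $e$ joins a vertex $v\notin\Omega$ to a vertex outside $\Gamma v$, then $\Gamma_e\ne\Gamma_v$.*

**Proof.** Let $Q=\Gamma/\langle z\rangle$. If $z$ has infinite order, put $\Lambda=R$ and $\Bbbk=\mathbb Z$. If $z$ has order $p$, put
$$\nu=1+z+\dots+z^{p-1},\qquad\Lambda=R/\nu R,\qquad\Bbbk=\mathbb F_p.$$
In both cases, $\Lambda/(z-1)\Lambda=\Bbbk Q$. Since $z$ acts trivially on $\Omega$, the module $J=\Lambda\otimes_RI$ is the kernel of $\Bbbk\Omega\to\Bbbk$.

We claim that multiplication by $z-1$ is injective on $\Lambda$, and that (2) induces an exact sequence
$$0\to\Lambda^m\to\Lambda^m\to J\to0.\tag{3}$$
For $z$ of infinite order this is clear, since then $\pi=0$. For $z$ of order $p$, the module $R$ is free over $\mathbb Z\langle z\rangle$, so $(z-1)^2\xi=0$ implies $\xi\in\nu R$. This gives the first claim. If $\xi\in R^m$ and $\partial\xi\in\nu R^m$, then $(z-1)\xi\in\pi$. Hence $(z-1)^2\xi=0$ and $\xi\in\nu R^m$, which gives the second claim.

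Apply the snake lemma to multiplication by $z-1$ on (3). This multiplication is zero on $J$, so we get an exact sequence of $\Bbbk Q$-modules
$$0\to J\xrightarrow{\ \varphi\ }M\xrightarrow{\ \psi\ }M,\qquad M=(\Bbbk Q)^m.$$
We view $M$ as the set of finitely supported functions $Q\to\Bbbk^m$.

Extend the map $\eta\mapsto\varphi(\eta)(1)$ from $J$ to a $\Bbbk$-linear map $\mu\colon\Bbbk\Omega\to\Bbbk^m$. For $\eta\in\Bbbk\Omega$, define a function $f(\eta)\colon Q\to\Bbbk^m$ by
$$f(\eta)(x)=\mu(x^{-1}\eta).$$
The map $f$ is linear and $Q$-equivariant, and it agrees with $\varphi$ on $J$.

Let $\mathcal A\subseteq\Bbbk\Omega$ be the set of elements with coefficient sum $1$. It is a coset of $J$ containing $\Omega$. So $f$ embeds $\mathcal A$ in a single almost equality class, and this class is $Q$-invariant. By Theorem B, it is the vertex set of a $Q$-tree with finite edge stabilisers.

Let $v$ be a vertex whose stabiliser $S\subseteq Q$ is infinite. We show that $v\in f(\Omega)$. The element $\psi(v-f(\omega))\in M$ does not depend on $\omega\in\Omega$, because $\psi\varphi=0$. It is therefore $S$-invariant. Having finite support, it is zero. Thus $v-f(\omega)\in\varphi(J)$, that is, $v=f(\alpha)$ for some $\alpha\in\mathcal A$.

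The element $\alpha$ is $S$-invariant, so a finite-index subgroup of $S$ fixes a point $\omega'$ of its finite nonempty support. This infinite subgroup fixes both $v$ and $f(\omega')$. Edge stabilisers are finite, so $v=f(\omega')$.

Identify $\Omega$ with $f(\Omega)$. Take the union of $\Omega$ and all geodesics joining the two ends of an edge of $X$. Since $X$ is connected and has finitely many orbits of edges, this union is a subtree satisfying 1) and 2).

Among all $\Gamma$-trees satisfying 1) and 2), choose $T$ with the fewest orbits of edges. Suppose that $e$ and $v$ violate 3). Then each vertex of $\Gamma v$ lies on exactly one edge of $\Gamma e$. Contracting the edges of $\Gamma e$ removes the orbit $\Gamma v$ and changes no other stabiliser. This contradicts the choice of $T$. ∎

## 5. The structure of groups with nontrivial centre

**Theorem 3.** *Let*
$$\Gamma=\bigl(G_1*\dots*G_k*F(x_1,\dots,x_n)\bigr)/\langle\!\langle w_1,\dots,w_m\rangle\!\rangle,\qquad k\geq1,\quad m\le n+k-1.$$
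*Suppose that the groups $G_i$ are noncyclic, their images $\bar G_i$ are infinite, and $\Gamma\ne\bar G_1$ if $k=1$. If $Z=Z(\Gamma)$ is nontrivial, then $m=n+k-1$, and the following hold.*

1) *Suppose that $Z$ contains an element of infinite order. Then all $G_i$ embed in $\Gamma$, and $Z$ is an infinite cyclic subgroup of each of them. The group $\Gamma$ is the fundamental group of a finite graph of groups in which $k$ distinct vertices carry $G_1,\dots,G_k$ (up to conjugacy). All other vertex groups and all edge groups are infinite cyclic and contain $Z$.*

2) *Suppose that $Z$ is periodic. Then each of its elements of prime order lies in some $\bar G_i$. If $k=1$, then $Z$ is a finite cyclic subgroup of $\bar G_1$, and $\Gamma$ is the fundamental group of a finite graph of groups with one vertex group $\bar G_1$ and all other vertex and edge groups finite.*

**Proof.** Lemma 5 gives $m=s$. By assumption, $|\Omega|\ge2$.

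**Case 1: $Z$ contains an element of infinite order.** Then $\pi=0$ by Lemma 5, and the $G_i$ embed by Lemma 1.

Suppose that some $z\in Z$ moves a point $\omega\in\Gamma/G_i$. Then $\Gamma_\omega=\Gamma_{z\omega}$ is free by Lemma 3. Being free and noncyclic, $G_i$ has the form $G'*\langle x\rangle_\infty$ with $G'$ infinite. Replace $G_i$ by $G'$ and add $x$ to the free generators. This increases $s$ and leaves $m$ unchanged, contrary to Lemma 5.

So $Z$ acts trivially on $\Omega$ and lies in each $G_i$. The common stabiliser of two distinct points of $\Omega$ is then a free group with nontrivial centre, so it is infinite cyclic. In particular, $Z=\langle z\rangle$ is infinite cyclic. Let $T$ be the tree that Proposition 1 gives for this $z$.

Take a vertex $v\notin\Omega$. The central subgroup $Z$ has finite index in $\Gamma_v$, so the commutator subgroup of $\Gamma_v$ is finite by Schur's theorem. Hence the elements of finite order of $\Gamma_v$ form a finite normal subgroup $\Phi$, and $\Gamma_v/\Phi$ is infinite cyclic.

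Suppose that $\Phi\ne1$. By Lemma 2(2), it fixes a unique point $\omega\in\Omega$. Then $\Gamma_v$ also fixes $\omega$, and hence fixes the geodesic from $v$ to $\omega$. This geodesic contains an edge $e$ joining a vertex $v'\in\Gamma v$ to a vertex outside $\Gamma v$. We have $\Gamma_v\subseteq\Gamma_e\subseteq\Gamma_{v'}$. The two outer groups are conjugate, so $Z$ has the same finite index in both, and all three groups coincide. This contradicts Proposition 1(3).

Thus the stabilisers of vertices outside $\Omega$ are infinite cyclic, and so are the stabilisers of the edges at these vertices. Any other edge joins two points of $\Omega$, and we have seen that its stabiliser is infinite cyclic. The quotient graph of groups is as required.

**Case 2: $Z$ is periodic.** Let $z\in Z$ have prime order $p$. By Lemmata 5 and 2(1), it acts trivially on $\pi$ and fixes a point of $\Omega$. Being central, it lies in some $\bar G_i$.

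Now let $k=1$. Then $z$ acts trivially on $\Omega$, and Proposition 1 gives the required graph of groups. For $z'\in Z$ and $\omega\in\Omega$, the infinite group $\Gamma_\omega$ fixes both $\omega$ and $z'\omega$. Edge stabilisers are finite, so $z'\omega=\omega$. Hence $Z\subseteq\bar G_1$. Since $Z$ fixes two distinct vertices of $T$, it is finite.

If $Z$ is not cyclic, we can choose $p$ and $z$ so that $Z$ contains a subgroup $\langle z\rangle\times\langle z'\rangle$ with $z'$ also of order $p$. Then $\Lambda=R/\nu R$ is a free $\mathbb Z\langle z'\rangle$-module, so (3) gives $H^1(\langle z'\rangle,J)=0$. But $J$ is a nonzero $\mathbb F_p$-space on which $z'$ acts trivially, so $H^1(\langle z'\rangle,J)=\mathrm{Hom}(\langle z'\rangle,J)\ne0$. This contradiction completes the proof. ∎

**Remark.** The class of graphs of groups in 1) cannot be narrowed. If such a graph has $a$ cyclic vertices and $b$ edges, its standard presentation has $m=b$ relators and $n=a+(b-a-k+1)$ free generators. So $m=n+k-1$ always holds.

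## 6. Proof of Theorem 2

Since $\sigma\ne0$, the group $G$ embeds in $\tilde G$ by Theorem A. So Theorem 3 applies unless $\tilde G=G$. A periodic centre gives case 3). It remains to find the shape of the graph in Theorem 3(1).

Call a vertex *ordinary* if it is not one of the $k$ vertices carrying the $G_i$. Let $\beta$ be the first Betti number of the graph, and let $\lambda$ be the number of ordinary vertices of valency one. Kill all edge groups and all vertex groups except those at these $\lambda$ vertices. By Proposition 1(3), the resulting quotient is the free product of a free group of rank $\beta$ and $\lambda$ nontrivial finite cyclic groups. It is also a quotient of $\Gamma/\langle\!\langle G_1,\dots,G_k\rangle\!\rangle$.

In Theorem 2, the latter group is cyclic of order $|\sigma|$. Hence $\beta=0$ and $\lambda\le1$, so the graph is a path starting at $G$. It has at least one edge because $\tilde G\ne G$. This gives presentation (1), where $g$ generates the first edge group, which contains $Z$. We may choose the generators of the edge groups so that $q_i>0$. The inequalities $q_i\geq 2$ and $|p_i|\ge2$ then follow from Proposition 1(3).

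By (1), the abelianisation of $\tilde G/\langle\!\langle G\rangle\!\rangle$ has a triangular relation matrix with diagonal $q_1,\dots,q_r$. So $q_1\cdots q_r=|\sigma|$. ∎

**Proof of Corollary 2.** Here $k=2$, $n=0$ and $m=1$. The centre is not periodic, by Theorem 3(2), so Theorem 3(1) applies. The group $\Gamma/\langle\!\langle G_1,G_2\rangle\!\rangle$ is trivial, so $\beta=\lambda=0$. Hence the graph is a path from $G_1$ to $G_2$, and all its edge groups contain $Z(\Gamma)$. ∎

**Examples.** In case 2) of Theorem 2, every factorisation of $|\sigma|$ into factors $q_i\ge2$ occurs. Let $g\in Z(G)$ have infinite order. The word $t^{q_1}g^{-1}$ gives (1) with $r=1$. Suppose that $w(t)$ gives (1) with $y_r=t$. Choose $h\in\langle g\rangle$ equal to $y_r^a$ with $a\ge1$. Then the word $w(t^qh^{-1})$ gives (1) with one more generator $y_{r+1}=t$ and one more relation $y_r^{a+1}=y_{r+1}^q$. In all these groups, a nontrivial power of $g$ is central.

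Case 3) occurs for $w=t^2g$, where $g$ is a central involution of $G$. We do not know whether it can occur with $\sigma=\pm1$ and $\tilde G\ne G$.

With torsion, case 1) is not confined to the words $gt^{\pm1}$. Let $g$ have order three and $w=t^{t^g}t^{-2}$. The elements $t_i=t^{g^i}$ satisfy $t_i^{t_{i+1}}=t_i^2$ for $i\in\mathbb Z/3$. These relations force $t=1$ [Hig51], so $\tilde G=G$.

**Remark.** Levin's conjecture [Le62] says that a torsion-free group $G$ embeds in $\tilde G$ whenever $w$ is not conjugate to an element of $G$. It is equivalent to the following statement:

> *for every noncyclic torsion-free $G$ and every $w$ not conjugate to an element of $G$, the centre of $\tilde G$ lies in the image of $G$.*

Indeed, the conjecture implies this statement by Theorem 3. Conversely, suppose that the conjecture fails for a group $G_0$ and a word $w$. Then $\sigma=0$ by Theorem A. Embed $G_0$ in a noncyclic simple torsion-free group $G$ [HNN49]. The image of $G$ in $\tilde G$ is trivial, so $\tilde G\simeq\mathbb Z$, and the statement fails. Thus, for one relator over a torsion-free group, removing the hypothesis on the image from Theorem 3 is exactly as hard as proving Levin's conjecture.

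## References

[B81] Brodskii S. D. Anomalous products of locally indicable groups. In: Algebraic systems. Ivanovo, 1981, 51–77.

[Bi76] Bieri R. Normal subgroups in duality groups and in groups of cohomological dimension 2. J. Pure Appl. Algebra 7 (1976), 35–51.

[CR01] Cohen M. M., Rourke C. The surjectivity problem for one-generator, one-relator extensions of torsion-free groups. Geom. Topol. 5 (2001), 127–142.

[DD89] Dicks W., Dunwoody M. J. Groups acting on graphs. Cambridge Univ. Press, 1989.

[DGO17] Dahmani F., Guirardel V., Osin D. Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces. Mem. Amer. Math. Soc. 245 (2017), no. 1156.

[Hi97] Hillman J. A. On $L^2$-homology and asphericity. Israel J. Math. 99 (1997), 271–283.

[Hig51] Higman G. A finitely generated infinite simple group. J. London Math. Soc. 26 (1951), 61–64.

[HNN49] Higman G., Neumann B. H., Neumann H. Embedding theorems for groups. J. London Math. Soc. 24 (1949), 247–254.

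[How81] Howie J. On pairs of 2-complexes and systems of equations over groups. J. Reine Angew. Math. 324 (1981), 165–174.

[Hu79] Huebschmann J. Cohomology theory of aspherical groups and of small cancellation groups. J. Pure Appl. Algebra 14 (1979), 137–143.

[Kl06] Klyachko A. A. The SQ-universality of one-relator relative presentations. Mat. Sbornik 197 (2006), no. 10, 87–108.

[Kl09] Klyachko A. A. The structure of one-relator relative presentations and their centres. J. Group Theory 12 (2009), 923–947. arXiv:math/0701308.

[Kr90] Kropholler P. H. Baumslag–Solitar groups and some other groups of cohomological dimension two. Comment. Math. Helv. 65 (1990), 547–558.

[Le62] Levin F. Solutions of equations over groups. Bull. Amer. Math. Soc. 68 (1962), 603–604.

[Lü02] Lück W. $L^2$-invariants: theory and applications to geometry and $K$-theory. Springer, 2002.

[Lur12] Lurye D. E. Malnormality and centers in one-relator relative presentations. arXiv:1212.5173.

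[Met01] Metaftsis V. On the structure of one-relator products of locally indicable groups with centre. J. Pure Appl. Algebra 161 (2001), 309–325.

[MO15] Minasyan A., Osin D. Acylindrical hyperbolicity of groups acting on trees. Math. Ann. 362 (2015), 1055–1105.

[OAI26] OpenAI. Nonsingular systems of equations over arbitrary groups. Preprint, 5 October 2026, github.com/openai/math.

[Os15] Osin D. On acylindrical hyperbolicity of groups with positive first $\ell^2$-Betti number. Bull. London Math. Soc. 47 (2015), 725–730. arXiv:1501.03066.

[Os16] Osin D. Acylindrically hyperbolic groups. Trans. Amer. Math. Soc. 368 (2016), 851–888.

[Pi74] Pietrowski A. The isomorphism problem for one-relator groups with non-trivial centre. Math. Z. 136 (1974), 95–106.

[PT11] Peterson J., Thom A. Group cocycles and the ring of affiliated operators. Invent. Math. 185 (2011), 561–592.

[St68] Stallings J. R. On torsion-free groups with infinitely many ends. Ann. of Math. 88 (1968), 312–334.

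[Sw69] Swan R. G. Groups of cohomological dimension one. J. Algebra 12 (1969), 585–610.
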